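\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hspace*{\fill}$\Box$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\begin{document}

\title{Cahn-Hilliard invasion fronts throughout the spinodal regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
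\noindent
We construct fronts that invade an unstable constant state of the Cahn-Hilliard equation at the linear spreading speed and leave behind the linearly predicted wavenumber. Scheel proved that such fronts exist for masses $|m|<m_*$ and conjectured that they exist in the whole spinodal regime $|m|<1/\sqrt3$. We prove this statement, for all masses simultaneously, for a generic set of mobilities that accumulates at the constant mobility. The result holds for every coercive analytic potential. For exactly constant mobility we strictly enlarge the known interval of masses, but do not reach the full conjecture. The proofs combine a priori bounds on a half-line, a Borsuk-Ulam argument, and transversality.
\end{abstract}

{\small {\bf Keywords:} Cahn-Hilliard equation, invasion fronts, wavenumber selection, equivariant degree, transversality}

\section{Introduction and main results}

We consider the Cahn-Hilliard equation
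\begin{equation}\label{e:ch}
u_t=(M\theta_x)_x,\qquad \theta=F'(u)-u_{xx},\qquad M=1+\psi(u,u_x,\theta),\qquad x\in\R .
\end{equation}
Throughout, the potential $F$ is real-analytic and $\liminf_{|u|\to\infty}F''(u)>0$. The \emph{classical equation} has $\psi=0$ and the quartic potential $F(u)=\frac14(1-u^2)^2$. Mobilities that depend on the concentration, its gradient, and the chemical potential appear in Gurtin's derivation of the model \cite{Gu}.

We take $\psi$ in the separable Banach space $\mathcal B$, with supremum norm, of continuous functions on $\{z\in\C^3:|\Im z_i|\le1\}$ that are holomorphic in the interior, real on $\R^3$, tend to zero at infinity, are even in $z_2$, and vanish at $z_2=0$. Such a $\psi$ changes neither the free energy, nor the periodic equilibria, nor the linearization at constant states.

A constant state $u\equiv m$ is unstable when $\alpha:=-F''(m)>0$. We call such masses \emph{spinodal}. Localized disturbances of this state spread, and the linearization predicts both the speed and the wavenumber that is left behind \cite{vS}. Near the onset of an instability, pattern-forming fronts can be found by perturbation arguments \cite{CE}. For the classical equation, Scheel \cite{Sch} constructed fronts of large amplitude using Conley index theory. He obtained the predicted front for $|m|<m_*$, with some $m_*\in(1/\sqrt5,1/\sqrt3)$. For larger masses he obtained an alternative: either this front exists, or there is a \emph{split invasion front}, a chain of fronts that passes through patterns of shorter wavelength. He conjectured that the predicted front always exists, and observed that splitting should have codimension at least two.

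Later work treats fronts triggered by moving sources \cite{GS}, Floer homology for traveling waves \cite{BBV}, and the selection of pushed pattern-forming fronts in the FitzHugh-Nagumo system \cite{ACR}; see \cite{AHS} for a survey. We know of no later progress on the conjecture.

We recall facts about equilibria in Section \ref{s:1.1} and about the linear problem in Section \ref{s:1.2}. Our results are stated in Section \ref{s:1.3}.

\subsection{Periodic equilibria}\label{s:1.1}

Periodic equilibria $u_{\rm p}$ solve $F'(u_{\rm p})-u_{\rm p}''=\text{const}$. The \emph{Morse index} of $u_{\rm p}$ for the period $\ell$ is the index of the quadratic form $\int_0^\ell(\phi'^2+F''(u_{\rm p})\phi^2)$ on $\ell$-periodic functions of mean zero.

\begin{Lemma}\label{l:sturm}
A nonconstant equilibrium with minimal period $\ell/j$ has Morse index at least $2j-2$ for the period $\ell$.
\end{Lemma}
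\begin{Proof}
The function $u_{\rm p}'$ lies in the kernel of $-\partial_x^2+F''(u_{\rm p})$ and has $2j$ zeros in a period of length $\ell$. By oscillation theory, this operator has at least $2j-1$ negative $\ell$-periodic eigenvalues. One linear constraint lowers the index by at most one.
\end{Proof}

For the quartic potential we also use the following known fact.

\begin{Proposition}[\cite{GN}; {\cite[Propositions 1.1, 1.2]{Sch}}]\label{p:gn}
Let $F$ be the quartic potential, $|m|<1/\sqrt3$, and $\ell>2\pi/\sqrt\alpha$. Up to translation there is exactly one equilibrium with mean $m$ and minimal period $\ell$. It is the unique stable equilibrium for this mean and period.
\end{Proposition}

\subsection{Linear spreading}\label{s:1.2}

Define
\[
\eta_*=\Big(\tfrac{\sqrt7-1}{24}\Big)^{1/2},\quad \kappa_*=\Big(\tfrac{\sqrt7+3}{8}\Big)^{1/2},\quad \nu_*=-\eta_*+\rmi\kappa_*,\quad s=4\eta_*+32\eta_*^3,\quad \omega=8\eta_*\kappa_*^3,
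\]
and $k=\omega/s=0.7657\ldots$, $L=2\pi/k$. The linear spreading speed, frequency, wavenumber, and wavelength are \cite{vS}
\[
s_\lin=s\alpha^{3/2},\qquad \omega_\lin=\omega\alpha^2,\qquad k_\lin=k\alpha^{1/2},\qquad L_\lin=2\pi/k_\lin .
\]
The next lemma is essentially \cite[Lemma 5.1]{Sch}.

\begin{Lemma}\label{l:roots}
Let $p(\nu)=-\nu^4-\nu^2+s\nu$ and $\ell\in\Z$. The equation $p(\nu)=\rmi\omega\ell$ has three roots with $\Re\nu<0$ if $|\ell|=1$, and two otherwise. The only roots with $-\eta_*\le\Re\nu<0$ are the double roots $\nu_*$ for $\ell=1$ and $\bar\nu_*$ for $\ell=-1$.
\end{Lemma}
\begin{Proof}
The equation $p(\nu)=\rmi\Omega$, $\Omega\in\R$, has imaginary roots only for $\Omega\in\{0,\pm s\}$. For large $|\Omega|$, and hence for $|\Omega|>s$, two roots have negative real part. For $\Omega=0$, the roots are $0$, one positive number, and a pair with negative real part. For small $\Omega\ne0$, the root near $0$ has real part $-\Omega^2/s^3+\rmO(\Omega^3)$, so three roots have negative real part for $0<|\Omega|<s$. The count follows from $\omega<s<2\omega$.

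Next, $p(\nu_*)=\rmi\omega$, the zeros of $p'$ are $\nu_*,\bar\nu_*,2\eta_*$, and
\[
\Re p(-\eta+\rmi\kappa)=\rho(\eta)-\big(\kappa^2-\tfrac12-3\eta^2\big)^2,\qquad \rho(\eta)=\tfrac14-s\eta+2\eta^2+8\eta^4 .
\]
The function $\rho$ is strictly convex with a double zero at $\eta_*$. The set $\{\Re p=0\}$ in $0\le\eta\le\eta_*$, $\kappa\ge0$ therefore consists of two arcs, one from $0$ to $\nu_*$ and one from $\nu_*$ to $\rmi$. Since $p'\ne0$ in their interior, $\Im p$ is strictly monotone on each. It runs from $0$ to $\omega$ on the first and from $\omega$ to $s$ on the second. This proves the last claim.
\end{Proof}

\subsection{Existence of critical invasion fronts}\label{s:1.3}

A \emph{front} of mass $m$ is a solution $u=u_*(x-s_\lin t,\omega_\lin t)$ of (\ref{e:ch}) such that $u_*(\xi,\tau)$ is $2\pi$-periodic in $\tau$, is bounded with all derivatives, and satisfies, uniformly in $\tau$,
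\begin{align}
u_*(\xi,\tau)-m&=\rmO(\xi\rme^{-\eta_*\sqrt\alpha\,\xi}),&&\xi\to+\infty,\label{e:edge}\\
u_*(\xi,\tau)-u_{\rm p}(\xi+\tau/k_\lin)&\to0,&&\xi\to-\infty.\label{e:wake}
\end{align}
Here the \emph{wake} $u_{\rm p}$ is a nonconstant equilibrium with mean $m$ and period $L_\lin$. Its minimal period is $L_\lin/j$ for some $j\ge1$. We call the front a \emph{critical invasion front} if $j=1$. For the quartic potential this is the notion of \cite{Sch}, by Proposition \ref{p:gn}, and the leading piece of a split invasion front is a front with $j\ge2$.

For $L_\lin$-periodic functions of mean $m$, set
\[
\mathcal V_m(u)=\frac1{L_\lin}\int_0^{L_\lin}\Big(\frac12u_x^2+F(u)-F(m)\Big)\rmd x .
\]
We write $\mathcal U=\{\psi\in\mathcal B:\|\psi\|<\varepsilon_0\}$, where $\varepsilon_0>0$ is an absolute constant fixed in Section \ref{s:2.1}.

\begin{Theorem}[fronts for all potentials and masses]\label{t:1}
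Let $\psi\in\mathcal U$. For every spinodal mass $m$ there is a front of mass $m$. It can be chosen so that $\mathcal V_m(u_{\rm p})\le-\delta$, where $\delta>0$ is uniform on compact sets of spinodal masses.
\end{Theorem}

Our main result determines the wavenumber in the wake.

\begin{Theorem}[critical invasion fronts for all masses]\label{t:2}
For each $F$ there is a set $\mathcal Z\subset\mathcal U$, meagre and shy, with the following property. If $\psi\in\mathcal U\setminus\mathcal Z$, then a critical invasion front exists for \emph{every} spinodal mass. Moreover, the wake of every front has minimal period $L_\lin$ and Morse index at most one.

In particular, for the quartic potential and $\psi\in\mathcal U\setminus\mathcal Z$, critical invasion fronts with the stable pattern in their wake exist for all $|m|<1/\sqrt3$, and there are no split invasion fronts.
\end{Theorem}

Shy sets \cite{HSY} generalize Lebesgue null sets to Banach spaces. We show that $\mathcal Z$ is contained in a countable union of closed sets, each of which meets every translate of some finite-dimensional subspace in a Lebesgue null set. Such a union is both meagre and shy. In particular, there are $\psi\notin\mathcal Z$ of arbitrarily small norm.

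For the classical equation, let
\[
\Delta(m)=-\inf\{\mathcal V_m(u):\ u\text{ has mean $m$ and period $L_\lin/j$ for some }j\ge2\}\ge0,
\]
and let $m_{\rm e}$ be the supremum of all $m_0$ such that $\Delta=0$ on $[-m_0,m_0]$. This is the mass at which shorter patterns first have less energy than the constant state.

\begin{Theorem}[constant mobility]\label{t:3}
For the classical equation we have $m_*\le m_{\rm e}<1/\sqrt3$, and there is $m_\dagger>m_{\rm e}$ such that critical invasion fronts exist for all $|m|<m_\dagger$.
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item We do not know whether $\psi=0$ belongs to the good set in Theorem \ref{t:2}. For the classical equation the conjecture of \cite{Sch} remains open beyond $m_\dagger$, and $m_\dagger$ is not explicit.
\item It is noted in \cite[\S4.3]{Sch} that splitting is impossible if no pattern has intermediate energy. Theorem \ref{t:3} passes the point $m_{\rm e}$ at which that criterion stops applying.
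\item For the classical equation, the first assertion of Theorem \ref{t:1} follows from \cite{Sch}. Our proof is independent and needs no bifurcation diagram.
\end{enumerate}
\end{Remark}

\emph{Outline:} Section \ref{s:2} gives a priori bounds for a boundary-value problem on a half-line. In Section \ref{s:3} we find solutions of this problem with arbitrarily large weighted norm, and obtain Theorems \ref{t:1} and \ref{t:3} in the limit. We compute Fredholm indices in Section \ref{s:4} and prove Theorem \ref{t:2} in Section \ref{s:5}. We close with a short discussion.

The Lyapunov function in Section \ref{s:3.3}, the use of an antiderivative to control mass transport, and the dimension count behind Theorem \ref{t:2} come from \cite{Sch}. Section \ref{s:5} follows the Sard-Smale strategy used for parabolic equations in \cite{BJR,JR}, with an injectivity lemma in the spirit of \cite{FHS}.

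\section{Modulated fronts on a half-line and a priori estimates}\label{s:2}

\subsection{Scaling and function spaces}\label{s:2.1}

Substituting $u=m+v(\alpha^2t,\alpha^{1/2}x)$ turns (\ref{e:ch}) into
\begin{equation}\label{e:v}
v_t=w_x,\qquad w=a\mu_x,\qquad \mu=g(v)-v_{xx},
\end{equation}
where
\[
g(v)=\frac{F'(m+v)-F'(m)}{\alpha},\qquad a=1+\psi\big(m+v,\alpha^{1/2}v_x,F'(m)+\alpha\mu\big).
\]
Then $g(0)=0$, $g'(0)=-1$, and $g'$ has a positive lower bound outside a compact set. We put $G(v)=\int_0^vg$ and $e=\frac12v_x^2+G(v)$. With $\xi=x-st$ and $\tau=\omega t\in S^1=\R/2\pi\Z$, we obtain
\begin{equation}\label{e:mtw}
\omega v_\tau-sv_\xi=w_\xi .
\end{equation}
The constants $s,\omega$ no longer depend on $m$. The linearization at $v=0$ is $\mathcal L_0=\omega\partial_\tau+\partial_\xi^4+\partial_\xi^2-s\partial_\xi$. We write $\av{\cdot}$ for the average over $\tau$. In Sections \ref{s:2} and \ref{s:3}, $\psi$ is fixed and all constants are locally uniform in $m$.

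We first solve (\ref{e:mtw}) on $\xi\ge0$, with
\begin{equation}\label{e:bc}
v_\xi=v_{\xi\xi\xi}=0\quad\text{at }\xi=0 .
\end{equation}
These conditions imply $w=0$ at $\xi=0$. Let $W^{4,1}_6$ be the space of functions with four $\xi$-derivatives and one $\tau$-derivative in $L^6$. Their $\xi$-derivatives up to order three are H\"older continuous. Fix $\eta=\frac34\eta_*$ and set, on $\R_+\times S^1$,
\[
X=\{v:\ \rme^{\eta\xi}v\in W^{4,1}_6,\ (\ref{e:bc})\text{ holds}\},\qquad Y=\{h:\ \rme^{\eta\xi}h\in L^6\}.
\]

We use the standard $L^q$ and Schauder estimates for parabolic equations \cite{So}. By even reflection, there is $K>0$ such that $\mathcal P_1=\omega\partial_\tau+\partial_\xi^4+K$ is an isomorphism $X\to Y$, and likewise with $\eta/2$ in place of $\eta$. We fix $\varepsilon_0\in(0,\frac12)$ so small that two facts hold for all measurable $a$ with $|a-1|\le\varepsilon_0$:
\begin{itemize}
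\item $\mathcal P_a=\omega\partial_\tau+a\partial_\xi^4+K:X\to Y$ has a uniformly bounded inverse;
\item interior $W^{4,1}_6$-estimates hold for $\omega\partial_\tau+a\partial_\xi^4$ with bounded lower-order terms.
\end{itemize}
Both follow by treating $(a-1)\partial_\xi^4$ as a small perturbation.

\subsection{Dissipation and mass}

\begin{Lemma}\label{l:diss}
Every solution $v\in X$ of (\ref{e:mtw}) satisfies
\begin{equation}\label{e:diss}
\int_0^\infty\av{a\mu_\xi^2}\,\rmd\xi=-s\av{G(v(0,\cdot))}\le -s\min G .
\end{equation}
The only solution independent of $\tau$ is $v=0$. Moreover, there is a constant $h>0$, independent of $v$, such that for every $\tau$, each interval of length $2L$ in $\R_+$ contains a point where $|v(\cdot,\tau)|<h$.
\end{Lemma}
\begin{Proof}
Multiply (\ref{e:mtw}) by $\mu$ and integrate. We have $\int v_\tau\mu\,\rmd\xi=\frac{\rmd}{\rmd\tau}\int e\,\rmd\xi$ and $v_\xi\mu=(G(v)-\frac12v_\xi^2)_\xi$, which gives (\ref{e:diss}). If $v_\tau=0$, then $w=-sv$, so $v(0)=0$. Now (\ref{e:diss}) gives $w=0$, hence $v=0$.

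The antiderivative $\Phi=-\int_\xi^\infty v$ solves $\omega\Phi_\tau-s\Phi_\xi=w$. Integrating along characteristics and using $kL=2\pi$, we find
\[
\int_\xi^{\xi+L}v(\xi',\tau)\,\rmd\xi'=-\frac1s\int_0^Lw(\xi+r,\tau-kr)\,\rmd r .
\]
Integrate this over $\xi\in[\xi_0,\xi_0+L]$. The left side becomes $L^2$ times an average of $v(\cdot,\tau)$ over $[\xi_0,\xi_0+2L]$ with nonnegative weight. The right side is at most $\omega^{-1}\|w\|_{L^1([\xi_0,\xi_0+2L]\times S^1)}$ in modulus, which is bounded by (\ref{e:diss}).
\end{Proof}

\subsection{A priori bounds}

\begin{Proposition}\label{p:ap}
Solutions $v\in X$ of (\ref{e:mtw}) are bounded in $W^{4,1}_6([\xi_0,\xi_0+1]\times S^1)$, uniformly in $v$ and $\xi_0\ge0$. On $\xi\ge1$, each derivative of $v$ is uniformly bounded.
\end{Proposition}
\begin{Proof}
Let $D(\tau)=\|\mu_\xi(\cdot,\tau)\|_{L^2(\R_+)}$. By (\ref{e:diss}), $\int_{S^1}D^2\le C$.

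\emph{Step 1: a bound at fixed $\tau$.} Extend $v$ and $\mu$ evenly to $\R$, and let $\mu^*=\max|\mu|$. We have $g(v)\le\mu^*$ at a maximum of $v$ and $g(v)\ge-\mu^*$ at a minimum. By the growth of $g$, and by $v_{\xi\xi}=g(v)-\mu$, this yields
\begin{equation}\label{e:mp}
|v|+|g(v)|+|v_\xi|+|v_{\xi\xi}|\le C_1(1+\mu^*).
\end{equation}
We claim that $\mu^*\le C(1+D)$. Suppose that $\mu(\xi_1)=\mu^*$ with $\xi_1\ge0$; the other sign is treated in the same way. Fix $R>2L$ with $(R-2L)^2/8\ge h+2C_1$. Assume, for a contradiction, that
\[
\mu^*>1,\qquad \mu^*>2\sqrt R\,D,\qquad \mu^*>4\sup_{v\le h}g(v).
\]
Then $\mu\ge\mu^*/2$ on $I=[\xi_1-R,\xi_1+R]$. Consider
\[
\underline v(\xi)=h-\tfrac18\mu^*(|\xi-\xi_1|-2L)_+^2 .
\]
By (\ref{e:mp}), $v\ge\underline v$ at the endpoints of $I$. Wherever $v<\underline v$ in $I$, we have $v<h$ and therefore $v_{\xi\xi}<-\mu^*/4\le\underline v_{\xi\xi}$. Thus $v-\underline v$ has no negative minimum in $I$. It follows that $v\ge h$ on $[\xi_1,\xi_1+2L]$, contrary to Lemma \ref{l:diss}. This proves the claim. With (\ref{e:mp}) it also gives $|e|\le C(1+D^2)$.

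\emph{Step 2: a bound for all $\tau$.} Let $\chi$ be a translate of a fixed smooth, nonnegative cutoff function that equals one on an interval of unit length. Put $f=\chi\mu-\chi'v_\xi$. Using (\ref{e:mtw}) and $v_\xi=w=0$ at $\xi=0$, we obtain
\[
\omega\frac{\rmd}{\rmd\tau}\int_0^\infty\chi e=\int_0^\infty f\,\omega v_\tau=\int_0^\infty(sfv_\xi-f_\xi w).
\]
By Step 1, the right side is at most $C(1+D^2)$ in modulus. The function $\int\chi e$ of $\tau$ thus has bounded mean and bounded variation, so it is bounded. Since $G(v)\ge cv^2-C$, we obtain local $H^1$-bounds and hence $|v|\le C$.

\emph{Step 3: regularity.} The function $\Psi=\int_0^\xi v$ satisfies
\[
\omega\Psi_\tau=w+s\big(v-v(0,\tau)\big),\qquad w=-a\Psi_{\xi\xi\xi\xi}+ag'(v)\Psi_{\xi\xi},
\]
with $\Psi=\Psi_{\xi\xi}=0$ at $\xi=0$. Its oscillation on unit cylinders is bounded, because $\Psi_\xi$ is bounded and $\Psi_\tau$ is locally bounded in $L^2$. Extend $\Psi$ oddly. The interior $W_6^{4,1}$-estimate gives H\"older bounds on $v,v_\xi,v_{\xi\xi}$, hence on $a$. Schauder estimates then give a H\"older bound on $v_{\xi\xi\xi}$. Now (\ref{e:mtw}) shows that $\omega v_\tau+av_{\xi\xi\xi\xi}$ is bounded. The $W_6^{4,1}$-estimate for the even extension of $v$ proves the first assertion, and an interior bootstrap proves the second.
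\end{Proof}

\section{Existence of fronts}\label{s:3}

\subsection{A Borsuk-Ulam argument}\label{s:3.1}

The circle acts on $X$ and $Y$ by shifts in $\tau$.

\begin{Lemma}\label{l:lin}
The operator $\mathcal L_0:X\to Y$ is onto. Its kernel has real dimension two and lies in the Fourier modes $\rme^{\pm\rmi\tau}$. On $\R\times S^1$, with the same weight $\rme^{\eta\xi}$, the operator $\mathcal L_0$ is invertible.
\end{Lemma}
\begin{Proof}
Write $\mathcal L_0=\mathcal P_1+B$ with $B=\partial_\xi^2-s\partial_\xi-K$. On functions containing only modes $|\ell|>n$, we have $\|v\|_Y\le Cn^{-1}\|v_\tau\|_Y$, so $\|Bv\|_Y\le Cn^{-1/2}\|v\|_X$. Hence $\mathcal L_0$ is invertible on these modes when $n$ is large. The same argument applies on the whole line.

Each remaining mode solves an ordinary differential equation with characteristic equation $p(\nu)=\rmi\omega\ell$. By Lemma \ref{l:roots}, no root has real part $-\eta$. This gives invertibility on the line, and solvability on the half-line before (\ref{e:bc}) is imposed.

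On the half-line, the admissible homogeneous solutions form a space of complex dimension three if $|\ell|=1$, and two otherwise. For two roots $\nu_1,\nu_2$ with negative real part, consider the basis $\rme^{\nu_1\xi}$, $(\rme^{\nu_2\xi}-\rme^{\nu_1\xi})/(\nu_2-\nu_1)$, with the usual limit if $\nu_1=\nu_2$. The boundary values in (\ref{e:bc}) have determinant $\nu_1\nu_2(\nu_1+\nu_2)\neq0$. The lemma follows.
\end{Proof}

We use the following property of the Leray-Schauder degree \cite{IMV,IV}. If a compact perturbation of the identity commutes with a strongly continuous isometric circle action and has no zeros on the boundary of a ball centered at $0$, then its degree equals the degree of its restriction to the fixed-point subspace. (After a finite-dimensional approximation, this is the classical congruence modulo $q$ for $\Z_q$-equivariant maps, applied to all large primes $q$.)

\begin{Proposition}\label{p:bu}
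For every $R>0$ there is a solution $v\in X$ of (\ref{e:mtw}) with $\|v\|_X=R$.
\end{Proposition}
\begin{Proof}
Equation (\ref{e:mtw}) reads $\mathcal P_av+Bv+N(v)=0$, where $a$ is evaluated on $v$ and
\[
N(v)=-a_\xi\mu_\xi-a\,g(v)_{\xi\xi}-v_{\xi\xi}.
\]
This is a smooth function of $v,\dots,v_{\xi\xi\xi}$ that vanishes to second order at zero. Applying the isomorphism $\mathcal P_1\mathcal P_a^{-1}$ gives the equivalent equation
\[
\mathcal L_0v+\mathcal K(v)=0,\qquad \mathcal K(v)=\mathcal P_1\mathcal P_a^{-1}\big[N(v)-(a-1)\partial_\xi^4\mathcal P_1^{-1}Bv\big].
\]
The map $\mathcal K$ is equivariant, and $\mathcal K(v)=\rmO(\|v\|_X^2)$.

It is also continuous and compact. Indeed, let $v_n\rightharpoonup v$ in $X$. The $\xi$-derivatives of $v_n$ up to order three converge locally uniformly and are uniformly $\rmO(\rme^{-\eta\xi})$. Therefore $N(v_n)$ converges in $Y$, the functions $\rme^{\eta\xi/2}(a_n-1)$ converge uniformly, and $Bv_n$ converges in $L^6$ with weight $\rme^{\eta\xi/2}$. The bracket thus converges in $Y$, and $\mathcal P_{a_n}^{-1}$ converges in operator norm.

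Let $\Pi$ be an equivariant projection onto $\ker\mathcal L_0$, and let $\mathcal R:Y\to\ker\Pi$ be the right inverse of $\mathcal L_0$. Solutions are the zeros of
\[
\mathcal G(v)=v-\Pi v+\mathcal R\mathcal K(v).
\]
Suppose that $\mathcal G$ has no zero of norm $R$. Its range lies in the proper closed subspace $\ker\Pi$, so its degree on the ball is $0$. On the subspace of $\tau$-independent functions, however, $\Pi=0$. There, $\mathcal G$ vanishes only at $0$ by Lemma \ref{l:diss}, and its derivative at $0$ is the identity. The restriction has degree $1$, a contradiction.
\end{Proof}

\subsection{Passage to the line and critical decay}\label{s:3.2}

\begin{Lemma}\label{l:tail}
There are $\delta_1,C>0$ with the following property. If $v\in X$ solves (\ref{e:mtw}) and $|v|\le\delta_1$ for $\xi\ge\xi_1\ge0$, then $\rme^{\eta(\xi-\xi_1)}v$ has $W^{4,1}_6$-norm at most $C$ on $\xi\ge\xi_1+2$.
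\end{Lemma}
\begin{Proof}
By Proposition \ref{p:ap} and interpolation, the $\xi$-derivatives of $v$ up to order four are $\rmO(\delta_1^{1/2})$ on $\xi\ge\xi_1+1$. On this set, $|\mathcal L_0v|\le C\delta_1^{1/2}\sum_{i\le3}|\partial_\xi^iv|$. Let $\chi$ increase smoothly from $0$ to $1$ on $[\xi_1+1,\xi_1+2]$. The invertibility of $\mathcal L_0$ on the line gives $\|\chi v\|\le C+C\delta_1^{1/2}\|\chi v\|$ in the $W^{4,1}_6$-norm with weight $\rme^{\eta(\xi-\xi_1)}$. This norm is finite, so we may absorb the last term.
\end{Proof}

\begin{Proposition}\label{p:line}
There is a solution $v$ of (\ref{e:mtw}) on $\R\times S^1$, bounded with all derivatives, such that
\begin{equation}\label{e:gap}
\delta_2\le\int_\R\av{a\mu_\xi^2}\,\rmd\xi<\infty
\end{equation}
with $\delta_2>0$ locally uniform in $m$. For some $c_0,c_1\in\C$ and $\eta'>\eta_*$,
\begin{equation}\label{e:exp}
v=\Re\big[(c_1\xi+c_0)\rme^{\nu_*\xi+\rmi\tau}\big]+\rmO(\rme^{-\eta'\xi}),\qquad\xi\to+\infty.
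\end{equation}
\end{Proposition}
\begin{Proof}
Choose solutions $v_n$ with $\|v_n\|_X=n$. Let $\xi_n\geq0$ be minimal such that $|v_n|\le\delta_1$ for $\xi\ge\xi_n$. Proposition \ref{p:ap} and Lemma \ref{l:tail} bound $\|v_n\|_X$ in terms of $\xi_n$, so $\xi_n\to\infty$. A subsequence of $v_n(\xi_n+\cdot,\cdot)$ converges locally, with all derivatives, to a solution $v$ on $\R\times S^1$. It satisfies $\max_\tau|v(0,\tau)|=\delta_1$, and it inherits the bounds of Proposition \ref{p:ap} and Lemma \ref{l:tail} and the upper bound in (\ref{e:diss}).

Suppose that the integral in (\ref{e:gap}) tended to zero along a sequence of such solutions, with masses in a compact set. A limit would have $w=0$, hence $v_t=0$. It would be $L$-periodic in $x$, by periodicity in $\tau$, and would decay as $x\to\infty$. It would thus vanish, which contradicts the normalization at $\xi=0$. This proves (\ref{e:gap}).

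Finally, let $\chi$ be a cutoff that vanishes for $\xi\le2$ and equals one for $\xi\ge3$. The nonlinearity is at least quadratic, so $\rme^{2\eta\xi}\mathcal L_0(\chi v)\in L^6$. Choose $\eta'\in(\eta_*,2\eta)$ such that no root in Lemma \ref{l:roots} has real part in $[-\eta',-\eta_*)$. Invert $\mathcal L_0$ on the line with the weights $\eta$ and $\eta'$. The two inverses agree on all modes $|\ell|\neq1$. On the modes $\ell=\pm1$ they differ by the solutions associated with the double roots. This gives (\ref{e:exp}).
\end{Proof}

\subsection{Convergence in the wake}\label{s:3.3}

We use the coordinates $(\xi,y)$ with $y=\xi+\tau/k\in\R/L\Z$, and write $v(\xi,\tau)=V(\xi,y)$. In these coordinates,
\begin{equation}\label{e:y}
\partial_t=-s\partial_\xi,\qquad \partial_x=\partial_\xi+\partial_y .
\end{equation}

\begin{Proposition}\label{p:wake}
For the solution in Proposition \ref{p:line}, $V(\xi,\cdot)$ converges with all derivatives as $\xi\to-\infty$. The limit $V_-$ is an equilibrium with mean zero, and $\av{\frac12V_-'^2+G(V_-)}\le-\delta_2/s$.
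\end{Proposition}
\begin{Proof}
Averaging (\ref{e:mtw}) and integrating from $+\infty$ gives $\av w=-s\av v$. The local energy balance $e_t=-a\mu_x^2+(v_xv_t+\mu w)_x$ shows that
\[
E(\xi):=\av{e}+\tfrac1s\av{v_xv_t+\mu w}=\av{\tfrac12V_y^2-\tfrac12V_\xi^2+G(V)}+\tfrac1s\av{\mu w}
\]
satisfies $E'=\frac1s\av{a\mu_x^2}$. Since $E(+\infty)=0$, the limit $E_-=E(-\infty)$ is at most $-\delta_2/s$.

Set $\epsilon(\xi)^2=\int_{\xi-2}^{\xi+2}\av{w^2}$. The flux solves the linear parabolic equation
\[
w_t=a\big(-w_{xxx}+g'(v)w_x\big)_x+(a_t/a)\,w,
\]
whose coefficients are bounded with all derivatives. Thus $w$ and its derivatives are $\rmO(\epsilon(\xi))$ at $\xi$. The same then holds for $v_t$, $\mu_t$, $\mu_x$, and $\av v$. With $\bar\mu=\av\mu$, it follows from (\ref{e:y}) that $V_\xi$, its derivatives, and $\mu-\bar\mu$ are $\rmO(\epsilon)$.

Consider the analytic functional
\[
\mathcal A(V,\lambda)=\av{\tfrac12V_y^2+G(V)-\lambda V}\qquad\text{on }H^1(\R/L\Z)\times\R,
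\]
whose Hessian is Fredholm. At the point $(V(\xi,\cdot),\bar\mu(\xi))$ we have $\mathcal A'=\rmO(\epsilon)$ and $E=\mathcal A+\rmO(\epsilon^2)$. Since $\epsilon\to0$, the accumulation points as $\xi\to-\infty$ form a compact set of critical points at the level $E_-$. Near this set the \L ojasiewicz-Simon inequality $|\mathcal A-E_-|^{1-\gamma}\le C\|\mathcal A'\|$ holds for some $\gamma\in(0,\frac12]$ \cite{Si,Ch}. Hence $(E-E_-)^{1-\gamma}\le C\epsilon$ for large negative $\xi$.

Put $h_n=E(-4n)-E_-$. Since $E$ is monotone and $\epsilon(-4n-2)^2\le C(h_n-h_{n+1})$, we obtain $h_{n+1}^{2-2\gamma}\le C(h_n-h_{n+1})$ for large $n$. This implies
\[
(h_n-h_{n+1})^{1/2}\le C(h_n^\gamma-h_{n+1}^\gamma).
\]
Indeed, if $h_{n+1}\ge h_n/2>0$, the left side is at most $Ch_n^{\gamma-1}(h_n-h_{n+1})$ and we use concavity. Otherwise it is at most $h_n^{1/2}\le Ch_n^\gamma$. Summing over $n$ gives $\int_{-\infty}^0\epsilon<\infty$. Therefore $V(\xi,\cdot)$ converges with all derivatives. The limit is a critical point at the level $E_-$, as claimed.
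\end{Proof}

\subsection{Proof of Theorems \ref{t:1} and \ref{t:3}}

Theorem \ref{t:1} follows from Propositions \ref{p:line} and \ref{p:wake} by undoing the scaling. We have $\mathcal V_m(u_{\rm p})=\alpha E_-\le-\alpha\delta_2/s$, and in particular the wake is not constant.

For Theorem \ref{t:3}, note that $-\Delta(m)/\alpha$ is the infimum of $\av{\frac12V'^2+G(V)}$ over functions of mean zero with period $L/j$, $j\ge2$. By Poincar\'e's inequality this functional is nonnegative for large $j$, locally uniformly in $m$. For each of the remaining $j$, minimizers exist and are locally uniformly bounded in $H^1$. Hence $\Delta$ is continuous.

For $|m|<m_*$, the constant state is the only equilibrium with mean $m$ and period $L_\lin/j$, $j\ge2$, by the definition of $m_*$ in \cite[\S1.3]{Sch}. So $\Delta(m)=0$ there, and $m_{\rm e}\ge m_*$. As $m\to1/\sqrt3$, we have $L_\lin\to\infty$. Test functions with period $L_\lin/2$ that equal $\pm1$ outside two transition layers show that $\Delta(m)\to F(1/\sqrt3)>0$. So $m_{\rm e}<1/\sqrt3$.

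Take $\delta$ from Theorem \ref{t:1} for a compact neighborhood of $[-m_{\rm e},m_{\rm e}]$. By continuity there is $m_\dagger>m_{\rm e}$ such that $\Delta(m)<\delta$ for $|m|<m_\dagger$. For these masses the wake in Theorem \ref{t:1} has $\mathcal V_m(u_{\rm p})<-\Delta(m)$, so $j=1$.\hfill$\Box$

\section{Modulated fronts: Fredholm indices}\label{s:4}

Let $v$ be any front, in scaled variables, with wake $V_-$. Its minimal period in $\tau$ is $2\pi/n$ for some integer $n\ge1$, since $V_-$ is not constant. We call $n$ the \emph{order} of the front and work on $\mathcal C_n=\R\times(\R/\frac{2\pi}n\Z)$. The antiderivative $\Phi=-\int_\xi^\infty v$ solves
\[
\mathcal F(\Phi,m,\psi):=\omega\Phi_\tau-s\Phi_\xi-w=0,
\]
where $w$ is evaluated on $v=\Phi_\xi$. From now on, $\eta\in[0,\eta_*/2)$ is a small parameter, and
\[
\mathcal X=\{\Psi:\rme^{\eta\xi}\Psi\in W^{4,1}_2(\mathcal C_n)\},\qquad \mathcal Y=\{h:\rme^{\eta\xi}h\in L^2(\mathcal C_n)\}.
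\]
For $\eta>0$ these spaces enforce decay at $+\infty$ and allow growth at $-\infty$. In particular they contain $\Phi$, which grows at most linearly. Let $\mathcal L:\mathcal X\to\mathcal Y$ be the linearization of $\mathcal F$ with respect to $\Phi$.

\begin{Proposition}\label{p:index}
For small $\eta>0$, $\mathcal L$ is Fredholm with index $i_+-i_-$. Here $i_-$ is the Morse index of the wake for the period $L/n$, while $i_+=2$ if $n=1$ and $i_+=0$ if $n\ge2$.
\end{Proposition}
\begin{Proof}
Terms that come from varying $a$ carry the factor $\mu_x$, which tends to zero at both ends. In the coordinates (\ref{e:y}), the limits of $\mathcal L$ at $\pm\infty$ are therefore $-s\partial_\xi+\mathcal H_\pm(\partial_\xi)$, where
\[
\mathcal H_\pm(\nu)=a_\pm(y)\big[(\nu+\partial_y)^4-(\nu+\partial_y)g'(V_\pm)(\nu+\partial_y)\big],\qquad V_+=0,
\]
acts on $L/n$-periodic functions. Call $\nu$ an \emph{exponent} of $\mathcal L+\lambda$ at $\pm\infty$ if $\lambda-s\nu+\mathcal H_\pm(\nu)$ is not invertible.

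The operator $\mathcal H_\pm(\nu+\rmi nk)$ is unitarily equivalent to $\mathcal H_\pm(\nu)$. The sectorial resolvent estimate thus shows that a vertical strip contains only finitely many exponents, locally uniformly in $\lambda$. If none has real part $-\eta$, the Fourier transform in $\xi$ inverts both limits, and patching these inverses with a local parametrix shows that $\mathcal L+\lambda$ is Fredholm. By the residue theorem, moving the weight at one end across an exponent changes the index by its multiplicity. This gives the usual spectral flow formula \cite{RS,SS,GS}: as parameters vary, each exponent that crosses the line $\Re\nu=-\eta$ from right to left raises the index by one if it belongs to $+\infty$, and lowers it by one if it belongs to $-\infty$.

Take first $\eta=0$ and $\lambda>0$. For large $\lambda$, the operator $\mathcal L+\lambda$ is invertible. For imaginary $\nu$, $\mathcal H_\pm(\nu)$ is self-adjoint in $L^2(\rmd y/a_\pm)$. An imaginary exponent must therefore be $\nu=0$, and it occurs exactly when $-\lambda$ is an eigenvalue of $\mathcal H_\pm(0)$.

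By Rellich's theorem, the eigenvalues near $\nu=0$ form analytic branches $\sigma_l(\nu)$, with analytic eigenvectors, that are real for imaginary $\nu$. In particular, $\sigma_l'(0)\in\rmi\R$. For $\lambda$ near $-\sigma_l(0)$, each branch contributes one simple exponent
\begin{equation}\label{e:cross}
\nu=\frac{\lambda+\sigma_l(0)}{s-\sigma_l'(0)}+\rmO\big(|\lambda+\sigma_l(0)|^2\big),
\end{equation}
whose real part has the sign of $\lambda+\sigma_l(0)$. All crossings thus go from right to left as $\lambda$ decreases. For small $\lambda>0$ the index is $i_+-i_-$, where $i_\pm$ counts the negative eigenvalues of $\mathcal H_\pm(0)$.

These numbers are the indices of the forms $\int(\Psi_{yy}^2+g'(V_\pm)\Psi_y^2)$, that is, the Morse indices of $V_\pm$. The stated value of $i_+$ follows from $\frac12<k<1$.

Finally, by (\ref{e:cross}) with $\sigma_l(0)=0$, no exponent has $-\eta\le\Re\nu<0$ when $\eta>0$ and $\lambda\ge0$ are small. We may therefore first increase $\eta$ and then decrease $\lambda$ to zero without further crossings.
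\end{Proof}

\section{Generic mobilities}\label{s:5}

\subsection{Injectivity}

The following lemma shows that the three arguments of $\psi$ distinguish almost all points of a front.

\begin{Lemma}\label{l:inj}
A front $v$ of order $n$ is real-analytic, and $\Gamma=(v,v_x^2,\mu):\mathcal C_n\to\R^3$ is injective on a set of full measure.
\end{Lemma}
\begin{Proof}
For analyticity we use the parameter trick of \cite{An}. The function $v(\beta_1t,x+\beta_2t)$ solves $v_t=\beta_1w_x+\beta_2v_x$, with initial data independent of $\beta$. This equation defines an analytic map between parabolic H\"older spaces on $[0,1]\times\R$, and the linearized initial-value problem is invertible by Schauder theory. By the implicit function theorem, the solution depends analytically on $\beta$ near $(1,0)$. Evaluating at $t=1$ shows that $v$ is analytic near the line $t=1$. The initial time is arbitrary.

The Jacobian of $\varpi=(v,v_x^2)$ is a constant multiple of $v_x(v_tv_{xx}-v_xv_{xt})$. If it vanished identically, then $v_t=c(t)v_x$ by analyticity. As $x\to-\infty$, $v_t$ tends to zero and $v_x$ does not, so $c=0$. A front is not stationary, so this is impossible.

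A set of full measure is therefore covered by countably many open sets $O_i$ that $\varpi$ maps analytically and diffeomorphically onto discs $D_i$. On $O_i$ we have $\mu=\mu_i(\varpi)$ with $\mu_i$ analytic. On the convex set $D_i\cap D_l$, the functions $\mu_i$ and $\mu_l$ agree either identically or on a null set. In the second case, remove the preimages of this null set from $O_i$ and $O_l$. What remains has full measure.

Suppose that two remaining points, with coordinates $(t_1,x_1)$ and $(t_2,x_2)$, have the same image under $\Gamma$. Then the corresponding functions $\mu_i$ and $\mu_l$ agree near the common value of $\varpi$. For a suitable sign, the functions $x\mapsto v(t_1,x_1+x)$ and $x\mapsto v(t_2,x_2\pm x)$ locally solve the same equation
\[
v''=g(v)-\mu_i(v,v'^2)
\]
with the same initial data. By analyticity they coincide on $\R$. The minus sign is impossible, since $v$ decays at $+\infty$ and does not decay at $-\infty$.

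With the plus sign, all $x$-derivatives of $v$ agree at the two points, and by (\ref{e:v}) so do all other derivatives. Thus $v$ is invariant under the translation that takes one point to the other. Its $\xi$-component vanishes, because $v$ decays and is nonzero. Its $\tau$-component is then a multiple of $2\pi/n$. The two points coincide in $\mathcal C_n$.
\end{Proof}

\begin{Lemma}\label{l:dense}
For $0<\eta<\eta_*/2$, the derivative $\partial_\psi\mathcal F:\mathcal B\to\mathcal Y$ at a front has dense range.
\end{Lemma}
\begin{Proof}
We have $\partial_\psi\mathcal F\,\dot\psi=-\dot\psi(u,u_x,\theta)\mu_x$, where $(u,u_x^2,\theta)$ is an invertible affine function of $\Gamma$. Suppose that $Z$, with $\rme^{-\eta\xi}Z\in L^2$, annihilates the range. The space $\mathcal B$ contains $z_2^2P(z_1,z_2^2,z_3)\rme^{-z_1^2-z_2^2-z_3^2}$ for every real polynomial $P$. Hence the finite signed measure
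\[
\varrho=Z\mu_x\,u_x^2\,\rme^{-u^2-u_x^2-\theta^2}\,\rmd\xi\,\rmd\tau
\]
annihilates all polynomials in $\Gamma$. Since $\Gamma$ is bounded, the image of $\varrho$ under $\Gamma$ is zero.

Let $A$ be a compact subset of the set on which $\Gamma$ is injective. Then $\Gamma^{-1}(\Gamma(A))\setminus A$ is a null set, so $\varrho(A)=0$. It follows that $\varrho=0$. The analytic functions $\mu_x$ and $u_x$ are nonzero almost everywhere, and we conclude that $Z=0$.
\end{Proof}

\subsection{Proof of Theorem \ref{t:2}}

Call $(v,m,\psi)$ \emph{exceptional} if $\psi\in\mathcal U$ and $v$ is a front of mass $m$ such that either its order is at least two, or its order is one and its wake has Morse index at least two. In both cases Proposition \ref{p:index} gives
\begin{equation}\label{e:ind}
\operatorname{ind}\mathcal L\le0 .
\end{equation}
Let $\mathcal Z$ be the set of $\psi$ that occur in exceptional triples. For $\psi\notin\mathcal Z$, the wake of every front has Morse index at most one, so $j=1$ by Lemma \ref{l:sturm}. Theorem \ref{t:1} and Proposition \ref{p:gn} then give the assertions about fronts. It remains to show that $\mathcal Z$ is meagre and shy.

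\emph{Step 1: the linear problem.} Fix an exceptional triple $(v^0,m^0,\psi^0)$ of order $n$, and fix $\eta>0$ as in Proposition \ref{p:index}. The functions $\Phi^0_\xi$ and $\Phi^0_\tau$ lie in $\ker\mathcal L$. Their derivatives $v^0_\xi$ and $v^0_\tau$ are linearly independent, because $v^0$ decays and depends on $\tau$. Choose $\zeta\in C_c^\infty(\mathcal C_n,\R^2)$ such that $\Lambda(v)=\iint\zeta v$ maps their span onto $\R^2$.

The range of $\mathcal L$ is closed and has finite codimension. By Lemma \ref{l:dense}, there is a subspace $\mathcal E\subset\mathcal B$ of finite dimension $d$ such that $\mathcal L\mathcal X+\partial_\psi\mathcal F\,\mathcal E=\mathcal Y$. The operator
\[
\mathcal T:\mathcal X\times\R\times\mathcal E\to\mathcal Y\times\R^2,\qquad
\mathcal T(\Psi,\dot m,\dot\psi)=\big(\mathcal L\Psi+\partial_m\mathcal F\,\dot m+\partial_\psi\mathcal F\,\dot\psi,\ \Lambda(\Psi_\xi)\big),
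\]
is then onto. By (\ref{e:ind}),
\[
\dim\ker\mathcal T=\operatorname{ind}\mathcal L+1+d-2\le d-1 .
\]
If $Q$ is a bounded projection onto $\ker\mathcal T$, we have
\begin{equation}\label{e:T}
\|z\|\le C(\|\mathcal Tz\|+\|Qz\|)\qquad\text{for all }z .
\end{equation}

\emph{Step 2: nearby solutions.} Let $b(\xi)=(1+\rme^{\eta_*\xi/2})^{-1}$, so that $b\in\mathcal Y$, and define
\[
\|v\|_\sharp=\sup_{\mathcal C_n}\ b^{-1}\sum_{|\beta|\le3}|\partial^\beta v| .
\]
This norm is finite for fronts, by interpolation, and it controls $\|\Phi\|_{\mathcal X}$. For small $r>0$, let $\mathcal S$ be the set of all $(v,m,\psi)$ such that $v$ is a smooth solution of (\ref{e:mtw}) on $\mathcal C_n$ and
\[
\|v-v^0\|_\sharp\le r,\qquad |m-m^0|\le r,\qquad \|\psi-\psi^0\|\le r,\qquad \Lambda(v-v^0)=0 .
\]
Let $\mathcal Z_0$ be the projection of $\mathcal S$ to $\mathcal B$. By interior Schauder estimates, the functions $v$ in $\mathcal S$ are precompact in $C^\infty_{\rm loc}$, and the conditions above pass to such limits. So $\mathcal Z_0$ is closed.

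Take two elements of $\mathcal S$ with $\psi^1-\psi^2\in\mathcal E$, and put $z=(\Phi^1-\Phi^2,m^1-m^2,\psi^1-\psi^2)$. The flux $w$ is a smooth function of $m$, $\psi$, and $(v,\dots,v_{\xi\xi\xi})$, and it vanishes when the last four arguments do. Subtract the two equations $\mathcal F=0$ and apply the mean value theorem. The coefficients of the derivatives of $\Phi^1-\Phi^2$ differ from those in $\mathcal T$ by $\rmO(r)$, uniformly. The coefficients of $m^1-m^2$ and $\psi^1-\psi^2$ differ by $\rmO(rb)$. Hence $\|\mathcal Tz\|\le Cr\|z\|$, and for small $r$ the estimate (\ref{e:T}) gives
\[
\|z\|\le C\|Qz\| .
\]
Consequently, the intersection of $\mathcal Z_0$ with any translate of $\mathcal E$ is a Lipschitz image of a subset of $\R^{d-1}$. It has $d$-dimensional measure zero. Being closed, $\mathcal Z_0$ is nowhere dense and shy.

\emph{Step 3: a countable cover.} Give the exceptional triples of order $n$ the metric of $\|\cdot\|_\sharp$, $\R$, and $\mathcal B$. This metric space is separable. Indeed, in the coordinates $(\xi,y)$ the functions $b^{-1}\partial^\beta v$ extend continuously to the compact cylinder $[-\infty,\infty]\times\R/L\Z$.

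Apply the implicit function theorem to $\Lambda$ composed with translations in $(\xi,\tau)$. It shows that every triple in some neighborhood of $(v^0,m^0,\psi^0)$ has a translate in $\mathcal S$. Countably many such neighborhoods cover the exceptional triples of order $n$. Taking the union over $n$, we see that $\mathcal Z$ is contained in a countable union of sets $\mathcal Z_0$. This completes the proof.\hfill$\Box$

\begin{Remark}
If $m$ is held fixed, the same argument gives $d-2$ in place of $d-1$. In this sense, splitting has codimension at least two in the space of mobilities, as anticipated in \cite{Sch}. The spare dimension is what allows one mobility to serve for all masses. The argument does not require the wake to be nondegenerate, so it includes the masses at which branches of equilibria turn.
\end{Remark}

\section{Discussion}\label{s:6}

For generic mobilities, Theorem \ref{t:2} removes both the restriction on the mass and the alternative of a split front. It leaves the energy, the periodic patterns, and the linear predictions unchanged.

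For the classical equation, Theorem \ref{t:1} reduces the conjecture to showing that no front has $j\ge2$. The energy gap in that theorem gives what we need only slightly beyond $m_{\rm e}$, as far as we can prove. Index counts alone seem unlikely to decide the remaining masses, because a phenomenon of codimension two may still occur in one specific equation.

The dependence of the mobility on $u_x$ and $\theta$ is needed only for Lemma \ref{l:dense}. It would be desirable to obtain Theorem \ref{t:2} by perturbing the potential alone. Such perturbations see only integrals of the adjoint solutions over level curves of $u$, and we do not know whether these suffice.

Finally, our results concern existence. They say nothing about stability or about selection from localized initial data. The simulations in \cite{Sch} show longer wavelengths than predicted at large masses, so the fronts found here need not be the observed ones in that range.

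\end{document}
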